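\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand*\Z{\mathbb{Z}}
\newcommand*\Q{\mathbb{Q}}
\newcommand*\R{\mathbb{R}}
\newcommand*\C{\mathbb{C}}
\newcommand*\K{\mathcal{K}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Conf}{Conf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}
\title[Finiteness properties of graphic arrangement groups]{Finiteness properties of graphic arrangement groups on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which graphic arrangements, on any Riemann surface of finite type other than the sphere, have a fundamental group with a finite classifying space.
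For graphic elliptic arrangements, and whenever the surface is not simply connected, the graph must be chordal; for graphic hyperplane arrangements, it must become chordal when each vertex is split according to the components of its link.
We also show that all these groups are torsion-free and residually finite.
\end{abstract}
\maketitle

\section*{Introduction}

A graph $\Gamma$ and a Riemann surface $\Sigma$ determine an arrangement of diagonals in a power of $\Sigma$.
It is a graphic hyperplane arrangement if $\Sigma=\C$, and a graphic elliptic arrangement if $\Sigma$ is an elliptic curve.
Three basic questions about the fundamental group of an arrangement complement are whether it has a finite classifying space, whether it is torsion-free, and whether it is residually finite (see \cite{FR00,KS26}).
For chordal graphs the complement is an iterated fibre bundle and the answers are well known (see \cite{BH16}).

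For $\Sigma=\C$, Cohen and Falk \cite{CF} studied these questions when $\Gamma$ has no clique of size four, using an embedding into a product of free groups.
Koberda and Suciu \cite{KS26} recently proved that for every graph the group is a limit of pure braid groups, which answers the last two questions.
They also observe that the first one has a negative answer for a wheel and a positive answer for some non-aspherical complements.
To our knowledge, no criterion was known for general graphs.
In positive genus the Malcev Lie algebra of the group is computed in \cite{BMPP17}, but all three questions appear to be open.

We answer them for every graph and every surface other than the sphere.
The obstruction to finiteness comes from a classifying space that is the complement of a normal crossing divisor whose deepest intersection has infinitely many components.

In Section~\ref{sec:cliques} we extend the theorem of Koberda and Suciu to surfaces.
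Their proof uses a splitting of the Fadell--Neuwirth sequence, which in general does not exist on closed surfaces \cite{GG03}; we use free products instead.
The criterion for a finite classifying space is proved in Section~\ref{sec:surfaces} for non-simply connected surfaces and in Section~\ref{sec:plane} for the plane.
Section~\ref{sec:lower} gives a lower bound for the finiteness length on non-compact surfaces.
We do not determine the exact value of this length.

\section{Graphic arrangements on surfaces}\label{sec:cliques}

\subsection{Definitions}
Let $\Sigma$ be a connected Riemann surface of finite type, closed or punctured, different from the sphere.
Its universal cover $\tilde\Sigma$ is homeomorphic to a plane. We put $\pi=\pi_1(\Sigma)$.

Let $\Gamma$ be a finite simple graph with vertex set $V$, and write $\Gamma_S$ for the subgraph induced on $S\subseteq V$.
The \textit{link} $\lk v=\lk_\Gamma v$ is the subgraph induced on the neighbours of $v$.
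A \textit{clique} is a possibly empty set of pairwise adjacent vertices.
A \textit{hole} is an induced cycle of length at least four, and $\Gamma$ is \textit{chordal} if it has no holes.

For distinct $a,b\in V$ let $D_{ab}=\{z\in\Sigma^V\mid z_a=z_b\}$. We define
\[
M(\Gamma)=\Sigma^V\setminus\bigcup_{ab\text{ edge}}D_{ab},\qquad P(\Gamma)=\pi_1(M(\Gamma),p).
\]
The choice of the base point $p$ is immaterial, and we usually take one with distinct coordinates.
For $S\subseteq V$ we put $p_S=\{p_a\mid a\in S\}$ and we denote by $P_S=\pi_1(\Conf_S(\Sigma))$ the pure braid group on the strands in $S$.

Homology has rational coefficients.
A group is of \textit{type $F$} if it has a finite classifying space, and of \textit{type $F_k$} if it has one with finite $k$-skeleton.
It has \textit{finite Betti numbers} if each of its homology groups is finite dimensional.
Type $F$ implies type $FP_\infty$, which implies finite Betti numbers.

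We use three standard facts.
\begin{enumerate}[(a)]
\item\label{it:FN} The spaces $\Conf_S(\Sigma)$ are aspherical, and for $v\in S$ the kernel of $P_S\twoheadrightarrow P_{S-v}$ is $\pi_1(\Sigma\setminus p_{S-v})$ \cite{FN62}. For $S=V$ we call this kernel $A_v$.
\item\label{it:mer} The map $P_V\to P(\Gamma)$ is onto, and its kernel is generated by the meridians of the divisors $D_{ab}$ with $a,b$ non-adjacent. All meridians of a given $D_{ab}$ are conjugate. Forgetting the strands outside $S$ sends them to meridians if $a,b\in S$, and to $1$ otherwise. Consequently $P(\Gamma)\to P(\Gamma-v)$ is onto, and its kernel is the image of $A_v$.
\item\label{it:chordal} A non-empty chordal graph has a vertex $v$ whose link is a clique \cite{Dir61}. Then $M(\Gamma)\to M(\Gamma-v)$ is a bundle whose fibre is $\Sigma$ minus $|\lk v|$ points. By induction, $M(\Gamma)$ is aspherical and $P(\Gamma)$ is of type $F$.
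\end{enumerate}

\subsection{The description by cliques}
Let $L(\Gamma)=\varprojlim_K P_K$ be the group of tuples $(g_K)\in\prod_K P_K$, indexed by the cliques of $\Gamma$, that are compatible with forgetting strands.

\begin{thm}\label{thm:limit}
The natural map $P(\Gamma)\to L(\Gamma)$ is an isomorphism.
\end{thm}

For $\Sigma=\C$ this is \cite[Theorem~1.1 and Corollary~6.3]{KS26}.
The idea of exploiting a pair of non-adjacent vertices comes from that paper.

\begin{lemma}\label{lemma:commute}
If $a$ and $b$ are distinct and non-adjacent, then the images of $A_a$ and $A_b$ in $P(\Gamma)$ commute.
\end{lemma}

\begin{proof}
Take a loop moving only $z_a$ and a loop moving only $z_b$.
Running them with independent parameters defines a map $S^1\times S^1\to M(\Gamma)$, since the only possible collision is $z_a=z_b$.
\end{proof}

\begin{lemma}\label{lemma:free}
Let $\Lambda$ be a graph with vertex set $U$ and let $H$ be the free product of groups $H_a$, $a\in U$.
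Let $N_a$ be the normal closure of $H_a$, and for $S\subseteq U$ let $H_S$ be the quotient of $H$ by the $N_a$ with $a\notin S$.
Then the map $H\to\varprojlim_K H_K$, where $K$ runs over the cliques of $\Lambda$, is onto.
Its kernel is generated by the subgroups $[N_a,N_b]$ with $a,b$ distinct and non-adjacent.
\end{lemma}

\begin{proof}
Let $G_S$ be the quotient of $H_S$ by the images of these subgroups.
We prove that $G=G_U$ is the limit, by induction on $|U|$.
This is clear if $\Lambda$ is complete.

Otherwise take non-adjacent vertices $a,b$, and let $A,B\subseteq G$ be the images of $N_a,N_b$.
The inclusion of the free factors gives a splitting $G=B\rtimes G_{U-b}$.
Since $B$ centralizes $A$, every conjugate of an element of $H_a$ is a conjugate by an element of $G_{U-b}$.
Hence $A\subseteq G_{U-b}$ and $A\cap B=1$, so
\[
G= G/A\times_{G/AB}G/B=G_{U-a}\times_{G_{U-a-b}}G_{U-b}.
\]
The limits satisfy the same formula, because every clique misses $a$ or $b$.
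\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dummy}\protect\renewcommand{\qedsymbol}{}\unskip]
\end{proof}
\vspace{-2\baselineskip}

\noindent\textit{Proof of Theorem~\ref{thm:limit}.}
We argue by induction on $|V|$, the empty graph being trivial.
Fix $v\in V$ and put $U=V-v$.
By \ref{it:FN}, the kernel of $L(\Gamma)\to L(\Gamma-v)$ is
\[
T=\varprojlim_{K}\pi_1(\Sigma\setminus p_K),
\]
where $K$ runs over the cliques of $\lk v$.
By \ref{it:mer} and the inductive hypothesis, it suffices to show that $A_v\to T$ is onto and that its kernel has trivial image in $P(\Gamma)$.

Let $H$ be the kernel of $A_v\twoheadrightarrow\pi$.
It is the fundamental group of the plane $\tilde\Sigma$ minus the preimage of $p_U$, a closed discrete set.
So $H$ is free on a set of meridians, one for each removed point.
Let $H_a$ be generated by those lying over $p_a$.
Then $H$ is the free product of the $H_a$, and $H_S$ is the kernel of $\pi_1(\Sigma\setminus p_S)\to\pi$ for every $S\subseteq U$.

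The component of the empty clique is a map $T\to\pi$ with kernel $\varprojlim_K H_K$.
Apply Lemma~\ref{lemma:free} to the graph $\lk v$.
It shows that $A_v\to T$ is onto, with kernel generated by the $N_a$ with $a\notin\lk v$ and by the $[N_a,N_b]$ with $a,b\in\lk v$ distinct and non-adjacent.

The group $N_a$ is generated by meridians of $D_{av}$.
It therefore dies in $P(\Gamma)$ if $a\notin\lk v$, and it is always contained in $A_a$.
The subgroups $[N_a,N_b]$ die by Lemma~\ref{lemma:commute}. \qed

\begin{cor}\label{cor:rf}
The group $P(\Gamma)$ is torsion-free and residually finite, and it has finite cohomological dimension.
\end{cor}

\begin{proof}
These properties pass to finite products and to subgroups, so we check them for $P_S$.
This group is the fundamental group of an aspherical manifold, which gives the first and the last.
If $F=\pi_1(\Sigma\setminus p_{S-v})$ has trivial centre, then $P_S$ embeds in $P_{S-v}\times\operatorname{Aut}(F)$, and this product is residually finite by induction and \cite{Bau63}.
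In the remaining cases $P_S$ is $\Z$ or $\Z^2$.
\end{proof}

\subsection{Retractions}

\begin{lemma}\label{lemma:retr}
Suppose that $\Sigma$ is not compact.
Then $P(\Gamma)$ has commuting idempotent endomorphisms $r_v$, $v\in V$, such that for every $T\subseteq V$ the kernel of $\prod_{v\in T}r_v$ is the kernel of $P(\Gamma)\twoheadrightarrow P(\Gamma_{V\setminus T})$.
In particular, every $P(\Gamma_S)$ is a retract of $P(\Gamma)$.
\end{lemma}

\begin{proof}
Near a puncture choose disjoint, properly embedded half-planes $\R\times[0,\infty)$, one for each vertex.
Let $p_v$ be the point $(0,2)$ of the $v$-th one.
Let $\iota_{v,t}\colon\Sigma\to\Sigma$ be the embedding given by $(x,y)\mapsto(x,y/(1+ty))$ on this half-plane and by the identity elsewhere.
The image of $\iota_{v,1}$ misses $p_v$, so
\[
R_v(z)_v=p_v,\qquad R_v(z)_u=\iota_{v,1}(z_u)\quad(u\neq v)
\]
defines a based self-map of $M(\Gamma)$.

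The maps $R_v$ commute.
Their product over $v\in T$ is the projection to $M(\Gamma_{V\setminus T})$ followed by a map back to $M(\Gamma)$.
Letting $t$ go from $1$ to $0$ shows that this second map is a section up to based homotopy.
We take $r_v=(R_v)_*$.
\end{proof}

\section{Non-simply connected surfaces}\label{sec:surfaces}

In this section $\Sigma\neq\C$.
Then $H_1(\Sigma)\neq0$, so $\pi$ has infinitely many conjugacy classes.

\subsection{The criterion}

\begin{thm}\label{thm:surfaces}
If $\Gamma$ has a hole of length $\ell$, then $H_\ell(P(\Gamma))$ is infinite dimensional.
Consequently the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is chordal;
\item $M(\Gamma)$ is aspherical;
\item $P(\Gamma)$ is of type $F$;
\item $P(\Gamma)$ has finite Betti numbers.
\end{enumerate}
\end{thm}

\begin{example}
Let $\Gamma$ be a cycle of length $\ell\geq4$, and let $\Sigma$ be $\C^*$ or an elliptic curve.
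By Theorem~\ref{thm:limit}, $P(\Gamma)$ is the product of $\pi$ with the kernel of a map to $\pi$ from a product of $\ell$ free groups of rank two.
Such kernels are of the type introduced by Stallings and Bieri \cite{Sta63,Bie76}; compare also \cite{DPS09}.
\end{example}

Lemma~\ref{lemma:retr} is not available on a closed surface, so the theorem does not reduce formally to the case of a cycle.
We will construct classes for the cycle and then lift them.

\subsection{A classifying space for a cycle}
Let $C$ be the cycle with vertex set $\Z/\ell$, where $\ell\geq4$.
Let $X=(\tilde\Sigma\times\tilde\Sigma)/\pi$ be the space of paths in $\Sigma$ up to homotopy relative to the endpoints.
The endpoint map $(s,t)\colon X\to\Sigma\times\Sigma$ is the covering associated with the diagonal subgroup of $\pi\times\pi$.
In the complex manifold $X^\ell$ consider the hypersurfaces
\[
E_i=\{(\gamma_1,\dots,\gamma_\ell)\mid t(\gamma_i)=s(\gamma_{i+1})\},\qquad i\in\Z/\ell .
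\]
They are smooth and have normal crossings.
For disjoint subsets $I,J\subseteq\Z/\ell$ put
\[
Z_{I,J}=\bigcap_{i\in I}E_i\setminus\bigcup_{j\in J}E_j,\qquad Z=Z_{\emptyset,\Z/\ell}.
\]

\begin{lemma}\label{lemma:Z}
The space $Z$ is a classifying space for $P(C)$.
\end{lemma}

\begin{proof}
The map $\gamma\mapsto\bigl(t(\gamma_i),s(\gamma_{i+1})\bigr)_i$ makes $Z$ a connected covering of the aspherical space $\prod_i\Conf_{\{i,i+1\}}(\Sigma)$.
The corresponding subgroup of $\prod_iP_{\{i,i+1\}}$ consists of the tuples whose two components containing the strand $i$ define the same element of $\pi$, for every $i$.
This is $L(C)$, and Theorem~\ref{thm:limit} applies.
\end{proof}

Near a point of $\bigcap_iE_i$ choose local coordinates $w_1,\dots,w_{2\ell}$ in which $E_i=\{w_i=0\}$.
The \textit{local torus} at that point is the subset of $Z$ given by $|w_i|=\varepsilon$ for $i\leq\ell$ and $w_i=0$ for $i>\ell$.

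\begin{lemma}\label{lemma:tori}
The classes of the local tori span an infinite dimensional subspace of $H_\ell(Z)$.
\end{lemma}

\begin{proof}
For $i\notin I\cup J$ the Gysin sequence reads
\begin{equation}\label{eq:gysin}
H_{m+2}(Z_{I,J})\to H_m(Z_{I\cup i,J})\xrightarrow{\ \tau\ }H_{m+1}(Z_{I,J\cup i})\to H_{m+1}(Z_{I,J}),
\end{equation}
where $\tau$ is the tube map.
If $I\neq\Z/\ell$, then $Z_{I,\emptyset}$ is a product of spaces of chains of consecutive paths.
The chains of $n$ paths form the space $\tilde\Sigma^{n+1}/\pi$, which is homotopy equivalent to $\Sigma$.
By \eqref{eq:gysin} and induction on $|J|$, the homology of $Z_{I,J}$ is therefore finite dimensional whenever $I\cup J\neq\Z/\ell$.

It follows that every tube map in \eqref{eq:gysin} has finite dimensional kernel.
So does the composite of $\ell$ of them,
\[
H_0\Bigl(\bigcap_iE_i\Bigr)\longrightarrow H_\ell(Z),
\]
which sends a point to the class of its local torus, up to sign.

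A point of $\bigcap_iE_i$ is a closed chain of paths.
Its free homotopy class is a locally constant function onto the set of conjugacy classes of $\pi$.
Hence $\bigcap_iE_i$ has infinitely many components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Let $C$ be a hole of $\Gamma$ of length $\ell$.
By Lemmas~\ref{lemma:Z} and~\ref{lemma:tori}, it is enough to lift to $P(\Gamma)$ the homomorphism $\Z^\ell\to P(C)$ defined by a local torus.

The image $\mu_i$ of the $i$-th generator is a meridian in the factor $P_{\{i,i+1\}}$ and is trivial in the other factors.
By \ref{it:mer}, there is a meridian $m_i\in P(\Gamma)$ of $D_{i,i+1}$ with the same image in $P_{\{i,i+1\}}$.
By Theorem~\ref{thm:limit}, it maps to $\mu_i$.

The image of $m_i$ in $P_K$ is trivial unless the clique $K$ contains $i$ and $i+1$.
Since $C$ is a hole, a clique contains at most one of its edges.
So the $m_i$ commute in every $P_K$, and they commute in $P(\Gamma)$ by Theorem~\ref{thm:limit}.
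They define the required lift.

This proves the first assertion and $(4)\Rightarrow(1)$.
The implication $(1)\Rightarrow(2)$ is \ref{it:chordal}.
We have $(2)\Rightarrow(3)$ because a quasi-projective variety has the homotopy type of a finite complex, and $(3)\Rightarrow(4)$ is clear.
\end{proof}

\section{Graphic hyperplane arrangements}\label{sec:plane}

In this section $\Sigma=\C$.
The group of a vertex is now trivial, so $L(\Gamma)$ only depends on the cliques with at least two vertices.
The group of an edge $e$ is $\Z$, and the projection $\lambda_e\colon P(\Gamma)\to\Z$ is the linking number.
The $\lambda_e$ are linearly independent, as one sees by evaluating them on meridians.

\subsection{The normalization of a graph}

\begin{defi}
The \textit{normalization} $\widehat\Gamma$ of $\Gamma$ has a vertex $(v,\Omega)$ for each $v\in V$ and each connected component $\Omega$ of $\lk v$.
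For each edge $vw$ of $\Gamma$ it has one edge, which joins $(v,\Omega)$ to $(w,\Omega')$, where $w\in\Omega$ and $v\in\Omega'$.
A graph is \textit{normal} if all its links are connected and non-empty.
\end{defi}

The link of $(v,\Omega)$ is isomorphic to $\Omega$, so $\widehat\Gamma$ is normal.
The projection $\widehat\Gamma\to\Gamma$ identifies the posets of cliques with at least two vertices.
Hence $P(\widehat\Gamma)\simeq P(\Gamma)$ by Theorem~\ref{thm:limit}.

\begin{thm}\label{thm:plane}
For $\Sigma=\C$ the following are equivalent:
\begin{enumerate}
\item the normalization $\widehat\Gamma$ is chordal;
\item $P(\Gamma)$ is an iterated extension of finitely generated free groups;
\item $P(\Gamma)$ is of type $F$;
\item $P(\Gamma)$ has finite Betti numbers.
\end{enumerate}
\end{thm}

\begin{example}
The normalization of a cycle of length $\ell\geq4$ consists of $\ell$ disjoint edges, and its group is $\Z^\ell$.
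Now let $n\geq10$, and let $\Gamma$ be the graph on $\Z/n$ in which two vertices are adjacent when they differ by $\pm1$, $\pm2$ or $\pm3$.
Every link is connected and chordal, and none is a clique.
So $\Gamma$ is normal and not chordal, and $P(\Gamma)$ is not of type $FP_\infty$.
This graph has no hole in any link, and its cliques of size four share triangles.
\end{example}

\subsection{Chordal graphs}
We need three elementary properties of a chordal graph $\Lambda$.
\begin{enumerate}[(C1)]
\item\label{C1} Every edge of a cycle lies in a triangle whose third vertex is on the cycle. To see this, shorten the cycle along chords, keeping the edge.
\item\label{C2} Distinct components of $\lk_\Lambda u$ lie in distinct components of $\Lambda-u$. Otherwise a shortest path between two of them would form a hole with $u$.
\item\label{C3} The graph obtained by gluing $\Lambda$ to another chordal graph along an edge is chordal.
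\end{enumerate}
A \textit{block} is a maximal connected subgraph without cut vertices.
By \ref{C2}, the components of $\lk_\Lambda u$ are exactly the links of $u$ in the blocks containing it, provided that $u$ is not isolated.

\begin{lemma}\label{lemma:cone}
Let $\Theta$ be a graph all of whose links are chordal.
If $\lk v$ is connected and $\Theta-v$ is chordal, then $\Theta$ is chordal.
\end{lemma}

\begin{proof}
A hole must pass through $v$.
It gives two non-adjacent vertices $a,b\in\lk v$ and a path $\gamma$ between them whose interior avoids $v$ and $\lk v$.
Choose such a pair at minimal distance in $\lk v$, and then choose $\gamma$ shortest, so that $\gamma$ is induced.

Let $a,q,\dots,b$ be a shortest path in $\lk v$.
Together with $\gamma$ it forms a cycle in $\Theta-v$.
By \ref{C1} the first edge of $\gamma$ lies in a triangle, whose third vertex can only be $q$.
So $q$ is also joined to $b$ by a path whose interior avoids $v$ and $\lk v$.
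By minimality, $q$ is adjacent to $b$.

Now apply \ref{C1} to the cycle formed by $\gamma$ and $q$.
It shows that $q$ is adjacent to every vertex of $\gamma$.
Thus $\gamma$ and $v$ form a hole in $\lk q$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:euler}
Let $\Theta$ be a connected normal chordal graph.
Then $P(\Theta)\simeq\Z\times Q$, where every $\lambda_e$ takes the value $1$ on the generator of $\Z$, and $Q$ is a group of type $F$ with $\chi(Q)\neq0$.
\end{lemma}

\begin{proof}
The graph $\Theta$ has no cut vertex.
If it has at least three vertices, then a vertex whose link is a clique has degree at least two, and removing it creates no cut vertex.
So we can reduce $\Theta$ to a single edge $ab$ by successively removing such vertices, of degrees $d_1,\dots,d_n\geq2$.

Let $M'\subseteq M(\Theta)$ be defined by $z_a=0$ and $z_b=1$.
The action of the affine group gives $M(\Theta)\simeq\C\times\C^*\times M'$.
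By \ref{it:chordal}, $M'$ is aspherical, with Euler characteristic $\prod_j(1-d_j)\neq0$.
The generator of $\pi_1(\C^*)$ is a full rotation, and we take $Q=\pi_1(M')$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The implication $(1)\Rightarrow(2)$ follows from \ref{it:chordal}, applied to $\widehat\Gamma$, and $(2)\Rightarrow(3)\Rightarrow(4)$ is standard.
Suppose that $(4)\Rightarrow(1)$ fails.
Then there is a normal non-chordal graph $\Gamma$ whose group has finite Betti numbers.
Choose one with the least number of edges.
By Lemma~\ref{lemma:retr}, the groups of all its induced subgraphs have finite Betti numbers.

\smallskip
\emph{Step 1: every link of $\Gamma$ is chordal.}
Suppose that $\lk u$ contains a hole $C$.
Translating $z_u$ to the origin identifies the group of the subgraph induced on $C\cup\{u\}$ with the group of $C$ on the surface $\C^*$.
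This contradicts Theorem~\ref{thm:surfaces}.

\smallskip
\emph{Step 2: a chordal graph over $\Gamma$.}
Fix a vertex $v$ on a hole.
Its link $\Lambda$ is connected and chordal, with at least two vertices.
Let $\Lambda_1,\dots,\Lambda_r$ be the blocks of $\Lambda$.
Form $\Gamma'$ from $\Gamma-v$ by adding pairwise non-adjacent vertices $v_1,\dots,v_r$, where $v_j$ has link $\Lambda_j$.
Let $\Theta$ be the normalization of $\Gamma'$.
We claim that $\Theta$ is chordal.

Let $u\in\Lambda$.
The graph $\lk_{\Gamma'}u$ is obtained from $\lk_\Gamma u-v$ by adding one vertex $v_j$ for each component of $\lk_\Lambda u$, joined to that component.
These are the components of the link of $v$ in the chordal graph $\lk_\Gamma u$.
By \ref{C2} they lie in distinct components of $\lk_\Gamma u-v$.
So the components of $\lk_{\Gamma'}u$ correspond bijectively to those of $\lk_\Gamma u-v$, and each of them is isomorphic to an induced subgraph of $\lk_\Gamma u$.
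The links of the other vertices of $\Gamma-v$ are unchanged.

Therefore all links of $\Theta$ are chordal.
Moreover, $\Theta$ is obtained from the normalization of $\Gamma-v$ by adding the vertices $v_j$, each with connected link.
The normalization of $\Gamma-v$ is chordal by the minimality of $\Gamma$.
Adding the $v_j$ one at a time, we obtain the claim from Lemma~\ref{lemma:cone}.

\smallskip
\emph{Step 3: recovering $\Gamma$ from $\Theta$.}
Consider the projection $\Theta\to\Gamma$, which sends every $v_j$ to $v$.
It is onto on vertices and on edges.
It is bijective on cliques with at least three vertices, because a clique of $\Lambda$ with at least two vertices lies in a unique block.

We claim that $\Gamma$ is obtained from $\Theta$ by identifying the edges with the same image, together with their endpoints.
The $v_j$ all get identified, because $\Lambda$ is connected.
The preimages of a vertex $u\neq v$ correspond to the components of $\lk_\Gamma u-v$.
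If there are several, then $u\in\Lambda$ and each component contains a neighbour of $v$, because $\lk_\Gamma u$ is connected.
So each preimage of $u$ is an endpoint of an edge lying over $uv$.
This proves the claim.

For each edge of $\Gamma$, list its preimages as $e_1,\dots,e_d$, and call the pairs $(e_i,e_{i+1})$ \emph{gluing pairs}.
By Theorem~\ref{thm:limit}, $P(\Gamma)$ is the subgroup of $P(\Theta)$ defined by the linearly independent equations
\begin{equation}\label{eq:glue}
\lambda_e-\lambda_{e'}=0,\qquad (e,e')\text{ a gluing pair}.
\end{equation}

\emph{Step 4: conclusion.}
Let $\mathcal G$ be the multigraph whose vertices are the components $\Theta_1,\dots,\Theta_c$ of $\Theta$ and whose edges are the gluing pairs.
If $\mathcal G$ were a forest, then $\Gamma$ would be chordal by Step~3 and \ref{C3}.
So $\mathcal G$ has a cycle, possibly of length one or two.

By Lemma~\ref{lemma:euler} we have $P(\Theta)=\prod_iP(\Theta_i)=\Z^c\times Q$, where $Q$ is of type $F$ and $\chi(Q)\neq0$.
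Let $\psi\colon P(\Theta)\to\Z$ be the signed sum of the left-hand sides of \eqref{eq:glue} along the cycle.
It is non-zero, and it vanishes on $\Z^c$ and on $P(\Gamma)$.
Thus $\ker\psi=\Z^c\times Q'$ with $Q/Q'\simeq\Z$.

The group $P(\Gamma)$ is normal in $\ker\psi$, with finitely generated abelian quotient.
By the Hochschild--Serre spectral sequence $\ker\psi$ has finite Betti numbers, and so does $Q'$.
As $Q'$ has finite cohomological dimension, its total homology is finite dimensional.
The Wang sequence of $1\to Q'\to Q\to\Z\to1$ then gives $\chi(Q)=0$, a contradiction.
\end{proof}

\section{Graphs without short holes}\label{sec:lower}

Theorem~\ref{thm:surfaces} shows that a short hole forces an early failure of finiteness.
On non-compact surfaces there is a converse, up to a factor of two.

\begin{thm}\label{thm:lower}
Let $\Sigma$ be non-compact and $k\geq1$.
If $\Gamma$ has no hole of length at most $2k$, then $P(\Gamma)$ is of type $F_k$.
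\end{thm}

For $\Sigma=\C$ the theorem can also be applied to $\widehat\Gamma$.
The proof uses coset complexes in the sense of Abels and Holz \cite{AH93}.
Commuting retractions were applied to arrangement groups, for a different purpose, in \cite{CFR20}.

\subsection{Coset complexes of commuting retractions}
Let $G$ be a group with commuting idempotent endomorphisms $r_v$, $v\in V$.
For $T\subseteq V$ let $G^T$ be the image of $\prod_{v\in T}r_v$; it is the subgroup fixed by all $r_v$ with $v\in T$.
Put
\[
B_K=\bigcap_{v\in K}\ker r_v,\qquad\K=\{\emptyset\neq K\subseteq V\mid B_K\neq1\}.
\]
For $U\subseteq V$ let $W(G,U)$ be the simplicial complex with a simplex \textit{of type $T$}, of dimension $|T|-1$, for each non-empty $T\subseteq U$ and each coset $gG^T$.
Its face of type $T'\subseteq T$ is $gG^{T'}$.

\begin{lemma}\label{lemma:coset}
Let $k\geq0$.
If $U$ is not covered by $k$ or fewer members of $\K$, then $W(G,U)$ is $(k-1)$-connected.
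\end{lemma}

\begin{proof}
We use induction on $|U|$ and then on $|\K|$.
The set $U$ is non-empty, which settles the case $k=0$.
If $\K$ is empty, then every $r_v$ is the identity and $W(G,U)$ is a simplex.

Otherwise let $K$ be a maximal member of $\K$.
The subgroup $N=B_K$ is normal and stable under all the $r_v$.
For $w\notin K$ and $n\in N$ we have $n^{-1}r_w(n)\in B_{K\cup w}=1$.
So $r_w$ is the identity on $N$ for $w\notin K$, and it is trivial on $N$ for $w\in K$.

The $r_v$ descend to $\bar G=G/N$.
We check that each $\bar B_J$ is the image of $B_J$.
Suppose that $r_v(g)\in N$ for all $v\in J$.
Then $r_v(g)=1$ for $v\in J\cap K$.
For $v,w\in J\setminus K$ we have $r_v(g)=r_wr_v(g)=r_w(g)$.
Call this element $n$, with $n=1$ if $J\subseteq K$.
Then $gn^{-1}\in B_J$, as required.
So the family of $\bar G$ is contained in $\K\setminus\{K\}$, and $\bar W=W(\bar G,U)$ is $(k-1)$-connected by induction.

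Put $W=W(G,U)$ and $U'=U\setminus K$.
Since $N\subseteq G^{U'}$, the complexes $W(G,U')$ and $W(\bar G,U')$ coincide; we denote them by $W'$.
If $U'=U$ we are done, so assume that $U'\neq U$.

Let $\sigma=gG^T$ be a simplex of type $T\subseteq U\cap K$.
The part of its link lying in $W'$ is $W_\sigma=g\cdot W(G^T,U')$.
The family of $G^T$ is contained in $\K$, and $U'$ is not covered by $k-1$ members of $\K$.
So $W_\sigma$ is $(k-2)$-connected by induction.
The complex $W$ is built from $W'$ by attaching the joins $\sigma*W_\sigma$ along $\partial\sigma*W_\sigma$, in order of dimension.
Up to homotopy, each join contributes only cells of dimension at least $k+\dim\sigma$.

Let $W_1$ be the union of $W'$ with the cones $\sigma*W_\sigma$ over the vertices $\sigma$ with type in $U\cap K$.
Then $W$ is $(k-1)$-connected if and only if $W_1$ is.
The same reasoning applies to $\bar W$, so $\bar W_1$ is $(k-1)$-connected.

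Every such vertex $\bar\sigma$ of $\bar W$ lifts to $W$, and all its lifts $\sigma$ satisfy $W_\sigma=W_{\bar\sigma}$ inside $W'$.
Hence $W_1$ is obtained from a copy of $\bar W_1$ by attaching further cones over $(k-2)$-connected subcomplexes.
This preserves $(k-1)$-connectedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use induction on $|V|$.
A clique meets a hole in at most two vertices.
So if $V$ is covered by $k$ cliques, then $\Gamma$ is chordal and \ref{it:chordal} applies.

Otherwise consider $G=P(\Gamma)$ with the endomorphisms of Lemma~\ref{lemma:retr}.
If $a$ and $b$ are distinct and non-adjacent, an element of $\ker r_a\cap\ker r_b$ is trivial on every clique, so it is trivial by Theorem~\ref{thm:limit}.
Hence the members of $\K$ are cliques, and $W(G,V)$ is $(k-1)$-connected by Lemma~\ref{lemma:coset}.

The group $G$ acts on this complex with finitely many orbits of simplices.
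The stabilizers are conjugate to the groups $G^T\simeq P(\Gamma_{V\setminus T})$ with $T\neq\emptyset$, which are of type $F_k$ by induction.
A group acting cocompactly on a $(k-1)$-connected complex, with cell stabilizers of type $F_k$, is itself of type $F_k$ \cite[Propositions~1.1 and~3.1]{Bro87}.
\end{proof}

\subsection{The finiteness length}
Let $\ell$ be the length of the shortest hole of a non-chordal graph $\Gamma$.
If $\Sigma$ is non-compact and different from $\C$, Theorems~\ref{thm:surfaces} and~\ref{thm:lower} show that the largest $k$ for which $P(\Gamma)$ is of type $F_k$ satisfies
\[
\Bigl\lfloor\frac{\ell-1}{2}\Bigr\rfloor\leq k\leq\ell-1 .
\]
For closed surfaces we have proved only the upper bound.

\begin{question}
Is $P(\Gamma)$ always of type $F_{\ell-1}$?
\end{question}

\begin{thebibliography}{BMPP17}

\bibitem[AH93]{AH93} H. Abels and S. Holz, \emph{Higher generation by subgroups}, J. Algebra \textbf{160} (1993), 310--341.

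\bibitem[Bau63]{Bau63} G. Baumslag, \emph{Automorphism groups of residually finite groups}, J. London Math. Soc. \textbf{38} (1963), 117--118.

\bibitem[BMPP17]{BMPP17} B. Berceanu, D. A. M\u{a}cinic, \c{S}. Papadima and C. R. Popescu, \emph{On the geometry and topology of partial configuration spaces of Riemann surfaces}, Algebr. Geom. Topol. \textbf{17} (2017), 1163--1188.

\bibitem[BH16]{BH16} C. Bibby and J. Hilburn, \emph{Quadratic-linear duality and rational homotopy theory of chordal arrangements}, Algebr. Geom. Topol. \textbf{16} (2016), 2637--2661.

\bibitem[Bie76]{Bie76} R. Bieri, \emph{Homological dimension of discrete groups}, Queen Mary College Mathematics Notes, 1976.

\bibitem[Bro87]{Bro87} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem[CF19]{CF} D. C. Cohen and M. J. Falk, \emph{On graphic arrangement groups}, arXiv preprint, 2019.

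\bibitem[CFR20]{CFR20} D. C. Cohen, M. J. Falk and R. C. Randell, \emph{Discriminantal bundles, arrangement groups, and subdirect products of free groups}, Eur. J. Math. \textbf{6} (2020), 751--789.

\bibitem[DPS09]{DPS09} A. Dimca, \c{S}. Papadima and A. I. Suciu, \emph{Non-finiteness properties of fundamental groups of smooth projective varieties}, J. Reine Angew. Math. \textbf{629} (2009), 89--105.

\bibitem[Dir61]{Dir61} G. A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem[FN62]{FN62} E. Fadell and L. Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[FR00]{FR00} M. Falk and R. Randell, \emph{On the homotopy theory of arrangements, II}, in Arrangements---Tokyo 1998, Adv. Stud. Pure Math. \textbf{27} (2000), 93--125.

\bibitem[GG03]{GG03} D. L. Gon\c{c}alves and J. Guaschi, \emph{On the structure of surface pure braid groups}, J. Pure Appl. Algebra \textbf{182} (2003), 33--64.

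\bibitem[KS26]{KS26} T. Koberda and A. I. Suciu, \emph{Graphic arrangement groups are torsion-free and residually finite}, arXiv:2612.21043, 2026.

\bibitem[Sta63]{Sta63} J. Stallings, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated}, Amer. J. Math. \textbf{85} (1963), 541--543.

\end{thebibliography}
\end{document}
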